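# Flat-band ferromagnetism above a filled band: proof of its onset and of its destruction by the repulsion in the chain of squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Hubbard chain of $L$ squares proposed for the As/Si(100) wire, in which a half-filled flat band lies above a filled dispersive band. We prove, with bounds uniform in $L$, that the ground state has spin $L/2$ at weak repulsion throughout the range $-\pi/2<\theta<0$ of the lattice parameter. This follows from a criterion valid in any dimension. For small $\theta$ we prove that a stronger repulsion destroys this ferromagnetism. The critical value obeys $U_C\sim\kappa\theta^2$, and explicit integrals determine $\kappa$ to about ten percent. We also show that for $\theta\ge\pi/4$ the flat band is not fully polarized even at arbitrarily weak repulsion, contrary to the original perturbative argument.

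---

Rows of adatoms on silicon can carry flat electronic bands, which makes them candidates for ferromagnets built from non-magnetic elements. For the As wire, Arita *et al.* [1] studied a Hubbard model on a chain of squares whose flat band is the second from the bottom. They argued by degenerate perturbation theory that a weak repulsion $U$ polarizes this band. Diagonalizing clusters of 8 and 16 sites, they also found that the polarization disappears above $U_C\approx2.3$. A similar upper threshold was later found numerically for polymers [2].

The rigorous theory covers other situations. Lieb's theorem [3] needs a half-filled bipartite lattice. The theorems of Mielke [4] and Tasaki [5], and their extensions to nearly flat bands [6,7], concern the lowest band, while Gulácsi *et al.* [8] treat the highest one. Apart from Lieb's theorem, these results rest on an explicit polarized eigenstate. Such a state is no longer available when filled and empty bands surround the flat band, as stressed in Ref. [9]. Degenerate perturbation theory then applies only in a range of $U$ that shrinks with the system size. In addition, the filled band produces a Hartree potential [10], of the same order as the exchange, which the argument of Ref. [1] omits.

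Two questions therefore remain. When does a flat band in the middle of the spectrum give ferromagnetism in an arbitrarily large system? Can increasing $U$ really destroy it? We answer the first with a sufficient condition and a counterexample, and the second with an asymptotic law for $U_C$. We know of no earlier proof of such a destruction in the thermodynamic limit.

The Hamiltonian is
$$H=\sum_{x,y,\sigma}h_{xy}c^\dagger_{x\sigma}c_{y\sigma}+U\sum_x n_{x\uparrow}n_{x\downarrow},$$
with $3L$ electrons on a ring of $L$ squares $a_i,b_i,c_i,d_i$. Let $|\theta|<\pi/2$ and $s=\sin\theta$. The hopping is $1$ on the bonds $a_id_i$, $b_ic_i$, $d_ia_{i+1}$, and $\cos\theta$ on $a_ib_i$, $c_id_i$. The As sites $b,c$ have energy $-1-2s$. This is the model of Ref. [1], up to the direction in which the squares are numbered. The orbitals
$$\phi_i=b_i+s\,c_i-\cos\theta\,d_i+\cos\theta\,a_{i+1}-s\,b_{i+1}-c_{i+1}$$
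span a flat band at energy $-1-s$, from which we measure all one-electron energies $z$. Eliminating $b$ and $c$ gives $\det(z-h(k))=z\,\mathcal C(z,k)$ and $[(z-h(k))^{-1}]_{aa}=\mathcal A(z)/(z\,\mathcal C)$, where
$$\begin{aligned}\mathcal C&=z^3-2z^2-(4+2s)z+4-2(z+2s)\cos k,\\ \mathcal A&=z^3-(1-s)z^2-2(1+s)z+1-s^2 .\end{aligned}\tag{1}$$
The roots of $\mathcal C$ sum to 2, and $\mathcal C(0,k)=4(1-s\cos k)>0$. Hence the flat band is isolated and has exactly one band below it.

The first result holds in a wider setting. Let $h$ be a periodic finite-range hopping matrix in $d$ dimensions, on a torus of cells $\Lambda=(\mathbb Z/L\mathbb Z)^d$. Suppose it has one flat band at energy zero and no other spectrum in $(-g,g)$. We assume that the flat band, the lower bands and the upper bands each have an orthonormal basis of exponentially localized Wannier functions. This is automatic for $d=1$, and for real $h$ when $d\le3$ [11].

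Let $P$ and $P_-$ project on the flat and the lower bands. Let $\nu_x=P_{xx}$ and $\rho_x=(P_-)_{xx}$ be their site densities. The electron number is such that the lower bands are full and the flat band is half full.

**Theorem 1.** *Suppose that, on the infinite lattice, the graph with edges $\{xy:P_{xy}\ne0\}$ is connected and*
$$\max_x\rho_x<\min_x(\rho_x+\nu_x).\tag{2}$$
*Then there is $U_0>0$, independent of $L$, such that for $0<U<U_0$ and all large $L$ the ground states form a single multiplet of spin $S=|\Lambda|/2$. The chain of squares satisfies the hypotheses for $-1<s\le1/10$, $s\ne0$.*

The connectivity condition is Mielke's [4]. Condition (2) accounts for the filled bands.

We begin with a form of second-order perturbation theory whose error is uniform in $L$. Its ingredients are the spectral flow [12] and the relative-bound argument for gap stability [13], which has also been adapted to weakly interacting fermions [14]. The ferromagnet is gapless, but a Zeeman field opens a gap. This field cancels from the spectral flow, so the flow preserves spin rotation symmetry.

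Let $f_{i\sigma}$ annihilate an electron in the flat-band Wannier orbital $w_i$, and let $n_i$ and $\mathbf S_i$ be the number and spin in that orbital. Let $N_e$ count the holes in the lower bands plus the electrons in the upper bands. Define
$$b_{ij}=\tfrac14-\mathbf S_i\cdot\mathbf S_j,\qquad B=\sum_{\langle ij\rangle}b_{ij},\qquad Q=\sum_i(n_i-1)^2 .$$
Let $\Psi$ be the state with $N_e=0$ and one up electron in every $w_i$. For three spins $1/2$,
$$\|b_{ik}\psi\|\le\|b_{ij}\psi\|+\|b_{jk}\psi\|.\tag{3}$$
Indeed, the $b$'s vanish on total spin $3/2$. On the multiplicity space of spin $1/2$ they project on three unit vectors whose sum is zero.

We shall use two settings.

- **(I)** All modes are present. $H_0$ is the hopping term, shifted so that $H_0\Psi=0$. We put $M=N_e$ and $D=N_e+Q+B$.
- **(II)** Only the $f$ modes are present. We put $H_0=Q/8$, $g=1/8$, $M=Q$ and $D=Q+B$.

In both settings $gM\le H_0\le CM$, and the kernel of $D$ is the spin multiplet of $\Psi$. Constants $c,C>0$ never depend on $L$, and $X=O(A)$ means $\pm X\le CA$. Put $Y=|\Lambda|-2S^z$, and let $\mathcal N$ count the Wannier modes whose occupation differs from that in $\Psi$. Then
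$$D\le C\mathcal N,\qquad \mathcal N\le2M+Y.\tag{4}$$

Let $\mathcal P$ project on $M=0$. We extend a compressed operator $\mathcal PA\mathcal P$ to an operator $\Phi(A)$ on the whole space as follows. In (I), it acts as the identity on the dispersive modes. In (II), we expand it in products of Pauli matrices and replace these by $2\mathbf S_i$. In both cases $\Phi$ is positive and unital, respects the symmetries and does not enlarge supports. Moreover, $\Phi(A)$ commutes with $\mathcal P$.

Locality always refers to the Wannier modes. Consider a uniformly bounded family of self-adjoint operators $A_i$ commuting with the particle number and the total spin. Let $A_i^r$ be the tracial conditional expectation of $A_i$ onto the cube of radius $r$ about $i$. We call the family, or its sum, *regular* if $\|A_i-A_i^r\|\le C_p(1+r)^{-p}$ for every $p$, uniformly in $i$ and $L$.

Commutation with a regular sum preserves regularity. So does evolution for a time $t$ under a regular, possibly time-dependent, Hamiltonian, with constants growing polynomially in $t$ [15]. On a torus this follows from the fermionic Lieb–Robinson bound of Teufel and Wessel [15]. After terms of diameter above $R$ are dropped, commutators at distance $r$ carry a factor $e^{v|t|-r/R}$, with $v$ independent of $R$ and $L$. Take $R=\sqrt r$ and restore the dropped terms by Duhamel's formula. This gives the required decay for $|t|\le c\sqrt r$, and for larger $|t|$ the trivial bound is at most $C_p(t^2/r)^p$.

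**Lemma.** *Let $A_i$ be regular. If every $A_i\Psi=0$, then $\sum_iA_i=O(D)$. If every $A_i\mathcal P=0$, then $\sum_iA_i=O(M)$.*

*Proof.* Let $D_r$ be the part of $D$ inside the cube of radius $r$ about $i$, and let $\Pi_r$ project on its kernel. By (3), $1-\Pi_r\le C(1+r)^CD_r$. Within the cube this kernel is one irreducible multiplet. Schur's lemma therefore gives
$$\|A_i^r\Pi_r\|=\|A_i^r\Psi\|\le\|A_i^r-A_i\|.$$
Hence $\tilde A^r=(1-\Pi_r)A_i^r(1-\Pi_r)$ tends to $A_i$ faster than any power of $r$. Put $\tilde A^{-1}=0$. The difference $\tilde A^r-\tilde A^{r-1}$ annihilates the range of $\Pi_r$, so it is bounded in both directions by $C_p(1+r)^{-p}D_r$. Summing over $r$ and $i$ proves the first claim.

For the second claim, let $\Pi_r$ instead project on $M=0$ in the cube. Since $\mathcal P$ is a product over cells, $\|A_i^r\Pi_r\|=\|A_i^r\mathcal P\|$, and the same argument applies. ∎

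**Proposition.** *In either setting, let $H(u)=H_0+uV_1+u^2V_2+u^3V_3$ with $V_n$ regular. There is $u_0>0$, depending only on $g$ and the regularity constants, with the following property. For $0\le u\le u_0$ there is a unitary $W$, commuting with particle number and spin, such that*
$$W^\dagger H(u)W-E=H_0+uZ_1+u^2Z_2+O(uM+u^3D).\tag{5}$$
*Here $E$ is the lowest energy in the sector $S^z=|\Lambda|/2$. Up to additive constants,*
$$Z_1=\Phi(V_1),\qquad Z_2=\Phi\big(V_2-V_1H_0^{-1}(1-\mathcal P)V_1\big).$$
*Both are regular sums of terms that annihilate $\Psi$. If $H_0$ and the $V_n$ depend on a parameter with regular derivatives, so do $Z_1$ and $Z_2$. If every $V_n\Psi=0$, then $W\Psi=\Psi$ and $E=0$.*

*Proof.* Choose a real even Schwartz function $\eta$ whose Fourier transform $\hat\eta$ equals 1 near zero and vanishes outside $(-g/8,g/8)$. Let $\tilde\eta$ be the odd function equal to $\int_t^\infty\eta$ for $t>0$. Write $\dot H=dH/du=\sum_i\dot H_i$, and define
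$$\mathcal G=\int\tilde\eta(t)\,e^{itH}\dot He^{-itH}dt,\qquad \frac{dW}{du}=i\mathcal GW,\qquad W(0)=1 .$$
Between eigenstates of $H$ with energy difference $\omega$, we have $\mathcal G_{mn}=i(1-\hat\eta(\omega))\dot H_{mn}/\omega$. Thus $W$ transports any spectral subspace that is separated from the rest by $g/8$. Moreover,
$$\frac{d}{du}W^\dagger HW=\sum_iX_i(u),\qquad X_i=W^\dagger\!\int\eta(t)\,e^{itH}\dot H_ie^{-itH}dt\;W .$$
The locality facts above and Duhamel's formula show that the $X_i$ and their derivatives are regular. If every $V_n\Psi=0$, then $\mathcal G\Psi=0$, which gives the last claim.

Now add the field, setting $H^*=H+gY/2$. Since $Y$ commutes with $H$ and with every $\dot H_i$, replacing $H$ by $H^*$ changes neither $\mathcal G$ nor $X_i$. By (4), $H^*(0)\ge g\mathcal N/2$.

As long as the gap of $H^*$ remains at least $g/8$, its ground state is $W\Psi$, with some energy $E$. The filter $\eta$ then makes $\Psi$ an eigenvector of each $X_i$, with an eigenvalue $e_i$. Therefore
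$$W^\dagger HW-E=H_0+\int_0^u\sum_i(X_i-e_i)\,du' .\tag{6}$$
The Lemma and (4) give $W^\dagger H^*W-E\ge(g/2-Cu)\mathcal N$. The gap is thus at least $g/4$ when $Cu\le g/4$. By continuity in $u$, it cannot fall to $g/8$ in this range, which defines $u_0$.

Expand the integrand of (6) to first order in $u'$. The Taylor coefficients and the remainder are regular and annihilate $\Psi$. The remainder therefore contributes $O(u^3D)$.

To identify the coefficients, fix $L$ and let $u\to0$. The eigenvalues emerging from zero form a cluster of vanishing width, separated from the rest by more than $g/2$. For such $u$, each $X_i$ commutes with $\mathcal P$, and
$$\mathcal P\sum_iX_i\mathcal P=\mathcal PW^\dagger\dot HW\mathcal P,\qquad W\mathcal P=\mathcal P-uH_0^{-1}(1-\mathcal P)V_1\mathcal P+O_L(u^2).$$
So the two coefficients in (6) have the compressions stated for $Z_1$ and $Z_2$. Each of their terms $A$ commutes with $\mathcal P$, so $(A-\Phi(A))\mathcal P=0$. By the Lemma, replacing $A$ by $\Phi(A)$ costs $O(uM)$ in total. ∎

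*Proof of Theorem 1.* Choose $\mu$ strictly between the two sides of (2). Apply the Proposition in setting (I) with $u=U$, $V_2=V_3=0$ and $V_1=\sum_xn_{x\uparrow}n_{x\downarrow}-\mu N$. The last term is constant at fixed electron number $N$.

Let $\hat n_{x\sigma}$ be the occupation of the normalized orbital $|\hat x\rangle=P|x\rangle/\sqrt{\nu_x}$. Up to a constant,
$$Z_1=\sum_x(\rho_x+\nu_x\hat n_{x\uparrow})(\rho_x+\nu_x\hat n_{x\downarrow})-\mu\sum_{x,\sigma}\nu_x\hat n_{x\sigma}.$$
Rearranging, with the constant fixed by $Z_1\Psi=0$,
$$Z_1=\sum_x\nu_x\Big[(\rho_x+\nu_x-\mu)\,\hat n_{x\uparrow}\hat n_{x\downarrow}+(\mu-\rho_x)(1-\hat n_{x\uparrow})(1-\hat n_{x\downarrow})\Big].\tag{7}$$
Related positive decompositions appear in Refs. [8,16]. Both coefficients in (7) are positive, so $Z_1\ge c\sum_x(\hat n_{x\uparrow}+\hat n_{x\downarrow}-1)^2$.

We next compare this sum with $Q+B$. For a one-body operator $A$ on the flat band, put
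$$\Gamma(A)=\sum_{i,j,\sigma}A_{ij}f^\dagger_{i\sigma}f_{j\sigma}-\operatorname{tr}A,\qquad\|A\|_\psi=\|\Gamma(A)\psi\|.$$
The map $\Gamma$ preserves commutators, and $\|\Gamma(A)\|\le3\|A\|_1$. Hence
$$\|[A,A']\|_\psi\le3\|A\|_1\|A'\|_\psi+3\|A'\|_1\|A\|_\psi .$$
For $e_{xy}=|\hat x\rangle\langle\hat y|$ we have the identities
$$2\langle\hat x|\hat y\rangle e_{xy}=[e_{xx},e_{yy}]+[e_{xx},[e_{xx},e_{yy}]]+2|\langle\hat x|\hat y\rangle|^2e_{xx},$$
$$e_{xz}=[e_{xy},e_{yz}]+\langle\hat z|\hat x\rangle e_{yy}.$$

By periodicity, finitely many types of edge suffice to connect the lattice. Their overlaps stay bounded away from zero for large $L$. Along them, any $x,y$ are joined by a path of length $\ell\le C(1+|x-y|)$. Use the first identity on each edge, and the second to bisect the path repeatedly. This gives
$$\|e_{xy}\|_\psi\le C\ell^C\max_{z\in\text{path}}\|e_{zz}\|_\psi .$$
Now $|w_i\rangle=\sum_xw_i(x)\sqrt{\nu_x}\,|\hat x\rangle$ has exponentially decaying coefficients. The Cauchy–Schwarz inequality therefore yields
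$$\sum_{|i-j|\le1}\big\|\,|w_i\rangle\langle w_j|\,\big\|_\psi^2\le C\sum_z\|e_{zz}\|_\psi^2\le C\langle\psi,Z_1\psi\rangle .$$
The left side is the expectation of $Q+\sum_{|i-j|=1}T_{ij}^\dagger T_{ij}$, where $T_{ij}=\sum_\sigma f^\dagger_{i\sigma}f_{j\sigma}$. On two orbitals, the kernel of $(n_i-1)^2+(n_j-1)^2+T_{ij}^\dagger T_{ij}$ is the triplet, so this operator dominates $c\,b_{ij}$. Hence $Z_1\ge c(Q+B)$.

Since $Z_2=O(D)$, Eq. (5) gives, for small $U$,
$$W^\dagger HW-E\ge c\,[N_e+U(Q+B)].$$
The left side annihilates the multiplet of $\Psi$, which is the kernel of the right side. This proves the general statement.

It remains to check the chain. The Gram matrix of the $\phi_i$ has symbol $4(1-s\cos k)$. The flat band therefore has weight $\cos^2\theta/[4(1-s\cos k)]$ on each of $a$ and $d$, and $\nu_a=\frac14\cos\theta$. The elements of $P$ from $d_i$ to $b_i,a_{i+1},c_{i+1}$ have modulus $\frac14\cos\theta$. The element from $d_i$ to $d_{i+1}$ is nonzero for $s\neq0$. So the graph is connected.

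Reflection symmetry exchanges $a\leftrightarrow d$ and $b\leftrightarrow c$, whence $\rho_a+\rho_b=\nu_a+\nu_b=\frac12$. Condition (2) becomes
$$\tfrac12<m<1,\qquad m=2\rho_a+\nu_a .$$

Put $\beta=\sqrt{2+2s}$ and $\beta'=\sqrt{2-2s}$. Then
$$\mathcal C(z,0)=(z+2)[(z-2)^2-\beta^2],\qquad\mathcal C(z,\pi)=(z-2)(z^2-\beta^2).$$
On a band, the product of these equals $-4(z+2s)^2\sin^2k$. The lower band is $z=-\zeta$ with $\beta\le\zeta\le2$. Taking the residue of $\mathcal A/(z\mathcal C)$ and changing variables from $k$ to $\zeta$ gives
$$\rho_a=\frac1\pi\int_\beta^2\frac{|\mathcal A(-\zeta)|\,d\zeta}{\zeta R\sqrt{(4-\zeta^2)(\zeta^2-\beta^2)}},\qquad R=\sqrt{\zeta^2+4\zeta+\beta'^2}.$$
Let $\langle\cdot\rangle$ be the average with probability density $2\zeta/[\pi\sqrt{(4-\zeta^2)(\zeta^2-\beta^2)}]$, and let $v=\beta^2/\zeta^2\le1$. Then $\langle v\rangle=\beta/2$ and $\nu_a=\beta'\langle v\rangle/4$, so
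$$m=\Big\langle(1-v)\,\frac{\zeta+\beta'^2/2}{R}+v\Big(\frac{\beta'}4+\frac{\beta'^2}{4R}\Big)\Big\rangle .\tag{8}$$

We have $\zeta+\beta'\le R\le\zeta+2$ and $\beta'<2$. The coefficients of $1-v$ and of $v$ are thus both below 1, so $m<1$. For $s\le1/10$ they are at least
$$1-\frac{\beta^2}{2(\beta+2)}>0.68\qquad\text{and}\qquad\frac{\beta'}4+\frac{\beta'^2}{16}>0.447,$$
while $\langle v\rangle<0.742$. Hence $m>0.258\times0.68+0.742\times0.447>\frac12$. ∎

The second result concerns the loss of this ferromagnetism. Let $U_C(\theta)$ be the supremum of those $U'$ such that, for each $0<U<U'$, all ground states of the chain have $S=L/2$ once $L$ is large enough.

**Theorem 2.** *There are positive constants $U_1,\kappa_0,\kappa$, with $0.9\kappa_0\le\kappa\le1.01\kappa_0$, such that the following hold.*

*(a) $U_C(\theta)/\theta^2\to\kappa$ as $\theta\to0$.*

*(b) If $0<U\le U_1$ and $U\ge1.01\kappa_0s^2$, every ground state has $S\le(\frac12-c)L$ for all large $L$.*

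*(c) If in addition $U\ge10\kappa_0s^2$, every ground state has $S\le L/8$ for all large $L$.*

The constants $\kappa_0$ and $\kappa$ are given in (14). The mechanism is a competition between two exchanges. The overlap of the flat-band orbitals gives a ferromagnetic exchange of order $U\theta^2$. Virtual excitations of the filled band give an antiferromagnetic exchange of order $U^2$, of Bloembergen–Rowland type [17].

*Proof.* Use (5) in setting (I) with $\mu=3/8$. The gap is uniform near $s=0$, and the Wannier bases can be chosen smooth in $s$. Regroup the sites into cells $(b_i,d_i,a_{i+1},c_{i+1})$.

We first compute $Z_1$. Orthonormalization gives $w_i=\frac12[\phi_i+\frac s4(\phi_{i-1}+\phi_{i+1})]+O(s^2)$. On cell $i$, up to $O(s^2)$,
$$w_i=\tfrac12(1,-1,1,-1),\quad w_{i+1}=\tfrac s8(1,-1,1,3),\quad w_{i-1}=\tfrac s8(-3,-1,1,-1).$$
Let $\delta=\rho_a-\rho_b$ at $s=0$. Then
$$\sum_xw_i^3w_{i\pm1}=O(s^2),\quad\sum_x\rho_xw_iw_{i+1}=\frac{s\delta}4+O(s^2),\quad\sum_xw_i^2w_{i+1}^2=\frac{3s^2}{32}+O(s^3).$$
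It follows that
$$Z_1=\frac Q8+\frac{s\delta}4T+s^2A_2+s^3A_3(s),\qquad T=\sum_i(T_{i,i+1}+T_{i+1,i}),$$
where the terms of $A_2$ and $A_3$ are regular and annihilate $\Psi$.

On states with every $n_i=1$, the compression of $Z_1$ is $2\sum_{i<j}(\sum_xw_i^2w_j^2)\,b_{ij}$. So $A_2$ compresses to $\frac3{16}B$. The second-order effect of $\frac\delta4T$ relative to $Q/8$ is $-4(\delta/4)^2\,4B=-\delta^2B$. The net coefficient of $s^2B$ is
$$\alpha=\tfrac3{16}-\delta^2>\tfrac18 .\tag{9}$$
The inequality holds because $\delta=m-\frac34$ at $s=0$, and (8) gave $\frac12<m<1$ there as well.

We next compute $Z_2$ at $s=0$, on states with every $n_i=1$. The $w_i$ now have disjoint supports. An interaction term that changes $n_i$ must be undone by a term in the same cell. Together these produce a rotation-invariant operator on one spin, which is a constant.

The remaining terms consist of a scalar operator on the dispersive modes and the coupling $-\frac12\sum_i\mathbf S_i\cdot\mathbf s_i$. Here $\mathbf s_i$ is the spin of the dispersive modes in cell $i$. Cross terms vanish by rotation invariance. The compression of $Z_2$ is therefore
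$$-K,\qquad K=\sum_i\sum_{1\le r<L/2}J_r\,b_{i,i+r},$$
up to finite-size corrections treated below, where
$$J_r=-\tfrac12\langle s_0^zH_0^{-1}s_r^z\rangle=\frac1{16\pi}\int_{-\infty}^\infty\operatorname{tr}\big[G_{0r}(i\omega)G_{r0}(i\omega)\big]d\omega .$$
The expectation is in the filled lower band, and $G$ is the resolvent of the three dispersive bands.

To evaluate $J_r$, use the cell basis
$$\frac{b_i+d_i}{\sqrt2},\qquad\frac{d_i-b_i+a_{i+1}-c_{i+1}}2,\qquad\frac{a_{i+1}+c_{i+1}}{\sqrt2}.$$
The cell Hamiltonian is $\mathbf v\mathbf v^T$ with $\mathbf v=(1/\sqrt2,1,1/\sqrt2)$. The third orbital hops to the first orbital of the next cell with amplitude 2. A solution proportional to $\lambda^j$ in cell $j$ requires
$$\lambda+\lambda^{-1}=y=p(z)/z,\qquad p=z^3-2z^2-4z+4,$$
and has amplitudes
$$\chi(\lambda)=\Big(\frac{z+2/\lambda}{\sqrt2(z^2-4)},\ \frac1z,\ \frac{z+2\lambda}{\sqrt2(z^2-4)}\Big).$$
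Take the root with $|\lambda|<1$. The residue theorem gives, for $r\ge1$,
$$G_{r0}=G_{0r}^T=\frac{\lambda^r(z^2-4)}{\lambda^{-1}-\lambda}\,\chi(\lambda)\chi(\lambda^{-1})^T .$$
Also $(z^2-4)\chi^T\chi=2q(z)/z^2$ for either root, where $q=z^4-3z^3-z^2+8z-6$. Hence
$$J_r=\frac1{16\pi}\int_{-\infty}^\infty I\,\lambda^{2r-2}d\omega,\qquad I=\Big(\frac{2q}{p^2}\Big)^2\frac{(1+\lambda^2)^4}{(1-\lambda^2)^2},\qquad z=i\omega .\tag{10}$$

Put $\xi=\omega^2$. Then $|y|^2=32+\xi^2+12\xi+16/\xi>59.7$, which implies $|\lambda|^2<1/56$. Direct multiplication gives
$$-q\,\bar p^{\,2}=(\xi^5+17\xi^4+102\xi^3+248\xi^2+240\xi+96)-i\omega(\xi^4+8\xi^3-64\xi-64).$$
In the imaginary part, use $3|\omega|\le\xi+\frac94$ on $\xi^4+8\xi^3$, and $3|\omega|\le1+\frac94\xi$ on $64\xi+64$. This shows that its modulus is at most one third of the real part. Consequently
$$|\arg I|\le2\arctan\tfrac13+6\arcsin\tfrac1{56}<\tfrac\pi4 .$$
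Thus $J_1>0$ and $|J_r|\le\sqrt2\,56^{1-r}J_1$. In particular,
$$\sum_{r\ge2}|J_r|<0.026J_1,\qquad\sum_{r\ge2}r^2|J_r|<0.11J_1,\qquad\sum_{r\text{ odd}}J_r>0.999J_1 .\tag{11}$$

By (3), $\sum_ib_{i,i+r}\le r^2B$ on the spin space. This inequality, like the other spin inequalities below, extends to the flat-band Fock space because $\Phi$ is positive. On a finite ring, $G$ is replaced by its sum over periodic images. The resulting changes in $K$ and $\alpha B$ are therefore bounded by $o(1)B$ as $L\to\infty$.

We can now reduce the problem to spins. For small $U$, Eq. (5) gives
$$\tfrac g2N_e+UF_-\le W^\dagger HW-E\le CN_e+UF_+,\tag{12}$$
where $F_\pm=Z_1+UZ_2\pm CU^2(Q+B)$. Put $u=(s^2+U)^{1/2}$. Then $F_\pm=Q/8+uV_1+u^2V_2+u^3V_3$, with
$$V_1=\frac{s\delta}{4u}T,\qquad V_2=\frac{s^2A_2+UZ_2|_{s=0}}{u^2}.$$
All three $V_n$ annihilate $\Psi$ and are regular uniformly in $s$ and $U$. The Proposition in setting (II) supplies unitaries $W_\pm$ that fix $\Psi$, commute with number and spin, and satisfy
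$$\begin{aligned}W_-^\dagger F_-W_-&\ge\tfrac1{16}Q+\alpha s^2B-UK-\epsilon u^2B,\\ W_+^\dagger F_+W_+&\le\tfrac14Q+\alpha s^2B-UK+\epsilon u^2B .\end{aligned}\tag{13}$$
Here $\epsilon=Cu+o(1)$ as $L\to\infty$.

Let $\gamma_L$ be the least number for which $K\le\gamma_LB$ on the ring of $L$ spins, and let $\gamma=\limsup_L\gamma_L$. By (11), $\gamma\le1.11J_1$. The Néel product state gives $\gamma\ge0.999J_1$. We set
$$\kappa=\alpha/\gamma,\qquad\kappa_0=\alpha/J_1 .\tag{14}$$

For (a), fix $\kappa'<\kappa$ and let $0<U\le\kappa's^2$. For small $s$ and large $L$, we have $\alpha s^2-\gamma_LU-\epsilon u^2>0$. The lower bounds in (12) and (13) then show that the ground states form the multiplet of $W\Psi$.

Conversely, let $U=\kappa's^2$ with $\kappa'>\kappa$, and take lengths along which $\gamma_L\to\gamma$. A spin state attaining $\gamma_L$ makes the upper bound negative, so the ground energy is below $E$. Every multiplet with $S\ge L/2$ has energy at least $E$. Hence the ground states have $S<L/2$, which proves (a).

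For (b), note that $u^2\le CU$. The Néel state, used in the upper bounds together with (11), shows that the ground energy is at most $E-cU^2L$. The lower bounds and (4) give $W^\dagger HW-E\ge-CU^2Y$. In a ground state with $S^z=S$ we have $Y=L-2S$, so $L-2S\ge cL$.

For (c), write $\alpha s^2B-UK=-JB-UK'$, where $K'$ contains the terms with $r\ge2$ and $J=UJ_1-\alpha s^2\ge0.9UJ_1$. By (11), the spectrum of $K'$ lies in an interval of length $0.026J_1L$.

We use Gaussian domination for the Heisenberg antiferromagnet [18]. For even $L$, the ground energy of
$$\sum_i\big[S_i^xS_{i+1}^x+S_i^yS_{i+1}^y+\tfrac12(S_i^z+S_{i+1}^z-t)^2\big]$$
is smallest at $t=0$. Taking $t=1/4$ gives
$$-B\ge-B_{\max}+\tfrac12\sum_iS_i^z-\frac L{32}-C,$$
where $B_{\max}$ is the largest eigenvalue of $B$ on the spin space. The constant $C$ covers odd $L$, by insertion of one spin.

Use this inequality in the lower bounds, for a ground state with $S^z=S$. The flat-band magnetization differs from $S^z$ by at most $N_e/2$, and this error is absorbed by the term $gN_e/2$ in (12). Use an eigenvector for $B_{\max}$ in the upper bounds. Comparing the two gives
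$$J\big(\tfrac12S-\tfrac1{32}L-C\big)\le(0.026\,UJ_1+2\epsilon u^2)L .$$
Thus $S/L\le0.121+C\epsilon+C/L$, which is below $1/8$ for small $U_1$ and large $L$. ∎

The last result shows that connectivity and a band gap do not suffice in Theorem 1. The argument of Ref. [1] predicts $S=L/2$ at small $U$ for every $\theta\neq0$ considered here, although its numerical work concerns negative $\theta$.

**Theorem 3.** *For each $\pi/4\le\theta<\pi/2$ there are $U_0,c>0$ such that, for $0<U<U_0$ and all large $L$, every ground state of the chain has $S\le(\frac12-c)L$.*

*Proof.* Since $R\ge\beta+\beta'\ge2$, Eq. (8) gives
$$m\le1-\frac\beta2+\frac{\beta'}4+\frac{\beta'^2}8<0.35\qquad\text{for }s\ge1/\sqrt2 .$$
The total Si weight of the flat band is $(1+s)/2$ at $k=0$ and $(1-s)/2$ at $k=\pi$.

Starting from $\Psi$, move $\tau L$ up electrons with momenta nearest $\pi$ into down flat-band states with momenta nearest zero. The result is a translation-invariant Slater determinant, whose double occupancy on each site is the product of its two spin densities. As $L\to\infty$,
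$$\frac{\langle Z_1\rangle}L=\tau\Big[s(\rho_a-\rho_b)+\frac{1+s}2\nu_a+\frac{1-s}2\nu_b\Big]+O(\tau^2).$$
The bracket equals $\frac14-s(\frac34-m)$, which is below $-0.03$. Fix $\tau$ small. By (5), the ground energy is at most $E-cUL$ for small $U$. On the other hand, (4) and (5) give $W^\dagger HW-E\ge-CUY$. As before, $L-2S\ge cL$. ∎

We close with a comment on the scope of these results. The constants $U_0$ and $U_1$ have not been evaluated, and the range $0.1<s<1/\sqrt2$ is left open. Theorem 2 applies for small $\theta$ and $U\le U_1$. It shows that at least three quarters of the moment is lost, but it does not prove the exact singlet seen in small clusters. A rough quadrature of (8) and (10) by hand, used in none of the proofs, suggests $\kappa_0\approx9$. Extrapolated to $\theta=-\pi/6$, the value $\kappa_0\sin^2\theta$ is close to the $U_C\approx2.3$ of Ref. [1].

In conclusion, a connected flat band above filled bands is ferromagnetic at weak repulsion, uniformly in the system size, whenever the site densities satisfy (2). Without that condition the conclusion can fail. In the chain of squares at small $\theta$, exchange through the filled band overturns the ferromagnetism at $U_C\sim\kappa\theta^2$. This establishes in the thermodynamic limit the destruction by repulsion that Ref. [1] observed in small clusters.

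---

1. R. Arita, K. Kuroki, H. Aoki, A. Yajima, M. Tsukada, S. Watanabe, M. Ichimura, T. Onogi and T. Hashizume, Phys. Rev. B **57**, R6854 (1998).
2. Y. Suwa, R. Arita, K. Kuroki and H. Aoki, arXiv:cond-mat/0308154.
3. E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).
4. A. Mielke, J. Phys. A **24**, L73 (1991); Phys. Lett. A **174**, 443 (1993).
5. H. Tasaki, Phys. Rev. Lett. **69**, 1608 (1992); A. Mielke and H. Tasaki, Commun. Math. Phys. **158**, 341 (1993).
6. H. Tasaki, Phys. Rev. Lett. **75**, 4678 (1995); J. Stat. Phys. **84**, 535 (1996).
7. T. Kitamura, H. Nakai, H. Katsura and R. Arita, arXiv:2603.01922.
8. Z. Gulácsi, A. Kampf and D. Vollhardt, Phys. Rev. Lett. **105**, 266403 (2010).
9. I. Titvinidze, A. Schwabe and M. Potthoff, arXiv:1402.6657.
10. See, for example, N. Verma, T. Hazra and M. Randeria, arXiv:2103.08540.
11. G. Panati, Ann. Henri Poincaré **8**, 995 (2007).
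12. M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005); S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, Commun. Math. Phys. **309**, 835 (2012).
13. S. Bravyi, M. B. Hastings and S. Michalakis, J. Math. Phys. **51**, 093512 (2010); S. Michalakis and J. P. Zwolak, Commun. Math. Phys. **322**, 277 (2013).
14. M. B. Hastings, arXiv:1706.02270; T. Koma, arXiv:2005.04548. For a different method see W. De Roeck and M. Salmhofer, arXiv:1712.00977.
15. S. Teufel and T. Wessel, arXiv:2507.03319, Sec. 3; L. Becker, S. Teufel and M. Wesle, arXiv:2507.13321, Sec. 2.
16. M. Tovmasyan, S. Peotta, P. Törmä and S. D. Huber, Phys. Rev. B **94**, 245149 (2016).
17. N. Bloembergen and T. J. Rowland, Phys. Rev. **97**, 1679 (1955).
18. T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).
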